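\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\bar u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stability of periodic traveling waves of viscous conservation laws without strict hyperbolicity: the critical dimension}
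\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which strong spectral stability of a planar periodic wave of a system of viscous conservation laws implies nonlinear stability, when the averaged (Whitham) system is not assumed strictly hyperbolic, or even well posed. If the averaged characteristic speeds have multiplicity at most $m$, we obtain nonlinear $L^1\cap H^s\to L^p$ modulational stability, with sharp rates for $p\ge2$, in dimensions $d\ge 2m-1$, and asymptotic behavior for $d\ge 2m$. In every dimension $d\le 2m-2$ we construct a wave satisfying the same hypotheses for which arbitrarily small localized perturbations blow up in finite time.
\end{abstract}

\section{Introduction}\label{intro}

Slow modulations of a periodic traveling wave of a system of $n$ viscous conservation laws propagate along the $n+1$ characteristics of a first-order averaged system. Spectral stability forces the characteristic speeds to be real, but it does not prevent them from coinciding or from forming Jordan blocks. Here we ask what remains of the nonlinear theory in that situation. Our main result is that, for given $m\ge1$, {\it strong spectral stability implies nonlinear stability for all waves whose characteristic speeds have multiplicity at most $m$ if and only if the spatial dimension satisfies $d\ge 2m-1$}. In particular, no hypothesis on the averaged system is needed when $d\ge 2n+1$. Multiple characteristics that are uniformly diagonalizable turn out to cost nothing, in any dimension.

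The relation between the averaged system and the low-frequency spectrum was found by Serre \cite{Se} and extended to several dimensions by Oh and Zumbrun \cite{OZ1}. In \cite{OZ2}, Oh and Zumbrun proved nonlinear stability for $d\ge3$ under spectral conditions of the type introduced by Schneider \cite{S}, together with the hypothesis (H3) that the speeds are distinct. They suggested that (H3) could be removed or replaced. Johnson and Zumbrun treated $d=1,2$ in \cite{JZ1}. In \cite{JZ2} they removed the requirement, present in \cite{OZ2,JZ1}, that the co-periodic zero eigenvalue be semisimple. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} then determined the one-dimensional asymptotic behavior. All of these works retain (H3); Rodrigues \cite{R} remarked that some form of symmetrizability should suffice. For doubly periodic waves in the plane, Melinand and Rodrigues \cite{MR} and Rodrigues and Wheeler \cite{RW} prove stability without strict hyperbolicity. They assume instead a uniform bound $Ce^{-\theta|\xi|^2t}$ on the low-frequency semigroup, and point out that this is more than a condition on the spectrum. Such a bound forces the linearized averaged system to be well posed in $L^2$, and so excludes Jordan blocks among the characteristics.

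In this article we assume no semigroup bound. We show that the spectral conditions alone give one with a loss of $t^{(m-1)/2}$. This lowers the effective dimension from $d$ to $d-2(m-1)$, and the phase modulation method of \cite{JZ1,JZ2} then gives stability down to effective dimension one; see Theorems \ref{t:stab} and \ref{t:behavior}. The main new difficulty is to show that this count is exact, which is done in Theorem \ref{t:blowup}. The blow-up argument uses positivity of the Fourier transform, following Montgomery-Smith \cite{MS}. For odd $m$ the natural Jordan chain does not preserve this positivity, and we restore it by building a Hessian determinant out of conservation laws. It follows in particular that (H3) cannot simply be deleted from the theorem of \cite{OZ2}, in any dimension; see Remark \ref{r:small}.

\section{Preliminaries}\label{prelim}

We study the system
\begin{equation}\label{e:cons}
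u_t+\sum_j f^j(u)_{x_j}=\sum_{j,k}\big(B^{jk}(u)u_{x_k}\big)_{x_j},
\qquad x=(x_1,\tilde x)\in\R^d,\quad d\ge1,
\end{equation}
with $u$ in an open set $\mathcal U\subset\R^n$, near a nonconstant planar periodic traveling wave. After a rotation, a dilation and passage to a moving frame, the wave is a stationary solution $\bu(x_1)$ of period $2\pi$. We assume:

\medskip
(H0) $f^j,B^{jk}\in C^\infty(\mathcal U)$.

(H1) $\Rp\sigma\big(\sum_{j,k}\nu_j\nu_kB^{jk}(u)\big)>0$ for all $u\in\mathcal U$ and $\nu\in S^{d-1}$.
\medskip

Fix an integer $s>d/2$. By a solution on $[0,T]$ we mean one with $u-\bu\in C([0,T];H^s)\cap L^2(0,T;H^{s+1})$, taking values in a compact subset of $\mathcal U$; uniqueness in this class is standard. Standard basis vectors are denoted $e_j$, and $C,c,\theta$ are positive constants that may change from line to line.

The linearized operator about $\bu$ is
\[
Lv:=\sum_{j,k}(B^{jk}v_{x_k})_{x_j}-\sum_j(A^jv)_{x_j},
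\]
where $B^{jk}:=B^{jk}(\bu)$ and $A^jv:=Df^j(\bu)v-(DB^{j1}(\bu)v)\bu'$. The fluxes $\bar F^j:=f^j(\bu)-B^{j1}\bu'$ satisfy $(\bar F^j)'=A^j\bu'-B^{j1}\bu''$, and the profile equation reads $(\bar F^1)'=0$. Hence, for any scalar function $\psi$,
\begin{equation}\label{e:Lpsi}
L(\psi\bu')=\sum_{j,k}(\psi_{x_k}B^{jk}\bu')_{x_j}-\sum_j\psi_{x_j}(\bar F^j)'.
\end{equation}

We use two standard consequences of (H0)--(H1); see \cite{PS}. First, for each integer $l\ge0$, $L$ generates an analytic semigroup on $H^l$ with domain $H^{l+2}$. Second, solutions of $V_t=LV+g$ satisfy the maximal regularity estimate
\begin{equation}\label{e:maxreg}
\|V\|_{C([0,2];H^s)}+\|V\|_{L^2(0,2;H^{s+1})}
\le C\big(\|V(0)\|_{H^s}+\|g\|_{L^2(0,2;H^{s-1})}\big).
\end{equation}

\section{Bloch--Fourier decomposition and the spectral hypotheses}\label{bloch}

Write $\hat g(\xi)=\int e^{-i\xi\cdot x}g\,dx$, and for $\xi\in[-\frac12,\frac12]\times\R^{d-1}$ set $\check g(\xi,x_1):=\sum_{l\in\Z}e^{ilx_1}\hat g(\xi+le_1)$. Then
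\begin{equation}\label{e:iso}
g(x)=\frac1{(2\pi)^d}\int e^{i\xi\cdot x}\check g(\xi,x_1)\,d\xi,
\qquad
\|g\|_{L^2}^2=\frac1{(2\pi)^d}\int\|\check g(\xi)\|^2\,d\xi,
\end{equation}
where periodic functions carry the inner product $\langle g,h\rangle=\frac1{2\pi}\int_0^{2\pi}g^*h\,dx_1$. Under this transform $L$ acts through the operators $L_\xi:=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$ on periodic functions of $x_1$, which have compact resolvent. As in \cite{OZ2,JZ2}, {\it strong spectral stability} means the following.

\medskip
(D1) $\sigma(L_\xi)\subset\{\Rp\lambda<0\}$ for $\xi\ne0$, and $\sigma(L_0)\subset\{\Rp\lambda<0\}\cup\{0\}$.

(D2) $\Rp\sigma(L_\xi)\le-\theta|\xi|^2$ for small $|\xi|$.

(D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $n+1$.
\medskip

\noindent The eigenvalue $0$ need not be semisimple.

\begin{remark}\label{r:H2}
Hypothesis (H2) of \cite{OZ2}, that the period map of the profile equation is a submersion, follows from (D3). Indeed, suppose a nonzero covector annihilates the derivatives of that map with respect to the initial point, the constant of integration and the speed. This gives a nonzero periodic solution of $((B^{11})^T\varphi)'+(A^1)^T\varphi=0$ with $\int\varphi=0$ and $\int\varphi\cdot\bu=0$. A primitive of $\varphi$ is then a nonconstant element of $\ker L_0^*$ orthogonal to $\bu'$. By (D3), it spans, together with the constants, the generalized kernel of $L_0^*$. That space would thus be orthogonal to $\bu'\in\ker L_0$, which is impossible.
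\end{remark}

\section{Multiple characteristics and the low-frequency limit}\label{spectral}

Throughout Sections \ref{spectral}--\ref{behavior} we assume (H0)--(H1) and (D1)--(D3). For $|\xi|\le r_0$, with $r_0$ small, the total eigenprojection $P(\xi)$ of the $n+1$ small eigenvalues of $L_\xi$ is analytic in $\xi$ \cite{K}. Constant functions belong to $\ker L_0^*$, so taking the mean over a period maps the range of $P(0)$ onto $\C^n$. By (D3) the kernel of this map is spanned by $\bu'$. We may therefore choose a real basis $q_0(0)=\bu',q_1(0),\dots,q_n(0)$ of the range of $P(0)$ in which $q_j(0)$ has mean $e_j$ for $j\ge1$.

Put $q_j(\xi):=P(\xi)q_j(0)$, and let $\tilde q_j(\xi)$ be the dual basis of the range of $P(\xi)^*$. These functions are smooth in $(\xi,x_1)$, are conjugated when $\xi$ changes sign, and satisfy
\begin{equation}\label{e:const}
\tilde q_j(0,x_1)\equiv e_j,\qquad 1\le j\le n.
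\end{equation}
We write $q,\tilde q$ for the matrices with these columns. Following \cite{JZ2,RW}, we rescale the phase coordinate by $|\xi|$ and define
\[
\Lambda(\xi):=\big(\langle\tilde q_j,L_\xi q_k\rangle\big)_{0\le j,k\le n},\qquad
\Theta(\xi):=\diag(i|\xi|,I_n),\qquad M:=\Theta\Lambda\Theta^{-1}.
\]

\begin{lemma}\label{l:M}
The matrix $r^{-1}M(r\omega)$ extends smoothly to $(r,\omega)\in[0,r_0]\times S^{d-1}$. Its value at $r=0$ is $-i\cA(\omega)$, where $\cA(\omega)$ is real and has real eigenvalues.
\end{lemma}

\begin{proof}
By \eqref{e:const} and $L_0\bu'=0$, we have $\Lambda_{jk}(0)=0$ if $j\ge1$ or $k=0$. For the same reasons, $\Lambda_{j0}(\xi)=\langle e_j,L_\xi\bu'\rangle+O(|\xi|^2)$ for $j\ge1$. This is $O(|\xi|^2)$, by \eqref{e:Lpsi} with $\psi=e^{i\xi\cdot x}$, and the first assertion follows. Since $\Lambda$ has real Taylor coefficients in the variable $i\xi$, the matrix $\cA$ is real. By (D2) its eigenvalues have nonpositive imaginary part, so they are real.
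\end{proof}

The small eigenvalues of $L_{r\omega}$ are thus $-ira_j(\omega)+o(r)$, where the {\it characteristic speeds} $a_j(\omega)$ are the eigenvalues of $\cA(\omega)$. They are identified with the speeds of the averaged system in \cite{Se,OZ1}; we shall not need this identification.

Call an eigenvalue $a_0$ of $\cA(\omega_0)$ {\it tame} if, for $\omega$ near $\omega_0$, the restriction of $\cA(\omega)$ to the total eigenspace of its eigenvalues near $a_0$ is diagonalizable with uniformly bounded condition number. In place of strict hyperbolicity we assume, for an integer $m\ge1$:

\medskip
(H3$_m$) For each $\omega$, every eigenvalue of $\cA(\omega)$ of algebraic multiplicity greater than $m$ is tame.
\medskip

\noindent This holds if all speeds have multiplicity at most $m$, and hence {\it always} with $m=n+1$. It holds with $m=1$ if $\cA$ is uniformly diagonalizable, for example symmetrizable, whatever the multiplicities.

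\begin{proposition}\label{p:matrix}
Under (H3$_m$), for $r_0$ sufficiently small,
\begin{equation}\label{e:matrix}
|e^{tM(\xi)}|\le C(1+t)^{\frac{m-1}2}e^{-\theta|\xi|^2t},\qquad 0<|\xi|\le r_0,\quad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be a $\mu\times\mu$ matrix with $\Rp\sigma(X)\le-\theta r^2$. In an orthonormal Schur basis, $X=X_0+X_1$ with $X_0$ diagonal and $X_1$ strictly upper triangular. The Duhamel expansion of $e^{tX}$ about $e^{tX_0}$ terminates after $\mu$ terms (cf.\ \cite{VL}). Moreover, $X_1$ is the strictly upper triangular part of $X+X^*$. Therefore
\begin{equation}\label{e:schur}
|e^{tX}|\le e^{-\theta r^2t}\sum_{j<\mu}\frac{(t|X_1|)^j}{j!}
\le C\big(1+t|X+X^*|\big)^{\mu-1}e^{-\theta r^2t}.
\end{equation}

By compactness it suffices to prove \eqref{e:matrix} for $(r,\omega)$ near a given $(0,\omega_0)$. There, by Lemma \ref{l:M}, a smooth change of basis splits $M$ into blocks $X=-ir\cA_0(\omega)+O(r^2)$, one for each distinct eigenvalue of $\cA(\omega_0)$. Each block satisfies $\Rp\sigma(X)\le-\theta r^2$ by (D2). If its size is at most $m$, we apply \eqref{e:schur} with $|X+X^*|\le Cr$ and use $1+rt\le(1+t)^{1/2}(1+r^2t)^{1/2}$. Otherwise the eigenvalue is tame, and a further change of basis, bounded with bounded inverse, makes $\cA_0(\omega)$ real diagonal. Then $|X+X^*|\le Cr^2$. In both cases the powers of $1+r^2t$ are absorbed by decreasing $\theta$.
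\end{proof}

\section{Linearized estimates}\label{linests}

For $2\le p\le\infty$ set
\begin{equation}\label{e:gamma}
\gamma_p:=\frac d2\Big(1-\frac1p\Big)-\frac{m-1}2 .
\end{equation}
We split $e^{Lt}=S^I(t)+S^{II}(t)$, where
\begin{align*}
S^I(t)g&:=\frac1{(2\pi)^d}\int_{|\xi|\le r_0}e^{i\xi\cdot x}q(\xi,x_1)e^{t\Lambda(\xi)}c_g(\xi)\,d\xi,\\
c_g(\xi)&:=\langle\tilde q(\xi),\check g(\xi)\rangle=\int_{\R^d}e^{-i\xi\cdot y}\tilde q(\xi,y_1)^*g(y)\,dy .
\end{align*}
Fix a smooth function $\rho(t)$, equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. The linearized phase is
\[
\cE(t)g:=\frac{\rho(t)}{(2\pi)^d}\int_{|\xi|\le r_0}e^{i\xi\cdot x}\big[e^{t\Lambda(\xi)}c_g(\xi)\big]_0\,d\xi,
\]
which is real for real $g$. We collect the rest of the solution and the derivatives of the phase as
\[
\big(e^{Lt}-\bu'\cE,\ \partial_t\cE,\ \nabla\cE\big)=\cZ^I+\cZ^{II},
\]
where
\[
\cZ^I:=(\rho S^I-\bu'\cE,\ \partial_t\cE,\ \nabla\cE),\qquad \cZ^{II}:=(e^{Lt}-\rho S^I,\ 0,\ 0).
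\]

\subsection{High-frequency bounds}

For $l=0,1,\dots$ let $I_l:=[l,l+1]$ and $[Z]_l:=\sup_{I_l}\|Z\|_{H^s}+\|Z\|_{L^2(I_l;H^{s+1})}$.

\begin{proposition}\label{p:hf}
For all $l\ge0$, we have $[\cZ^{II}g]_l\le Ce^{-\theta l}\|g\|_{H^s}$ and
\begin{equation}\label{e:hf}
\Big[\int_0^t\cZ^{II}(t-\tau)\partial_{x_j}h(\tau)\,d\tau\Big]_l
\le C\sum_{k=0}^le^{-\theta(l-k)}\|h\|_{L^2(I_k;H^s)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $e^L$ maps $L^2$ into $H^{s+1}$, we have $\|e^{L_\xi}\|\le C(1+|\xi|)^{-1}\le\frac12$ for $|\xi|\ge R_0$, with $R_0$ large. The operators $e^{L_\xi}(I-P(\xi))$, $|\xi|\le r_0$, and $e^{L_\xi}$, $r_0\le|\xi|\le R_0$, depend continuously on $\xi$ and have spectral radius less than one, by (D1). By compactness, some fixed power of each has norm at most $\frac12$. So $S^{II}$ decays exponentially on $L^2$, by \eqref{e:iso}. Composing with $e^L$ gives
\[
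\|\cZ^{II}(t)\|_{L^2\to H^{s+1}}\le Ce^{-\theta t},\qquad t\ge1.
\]
For $t\le2$ we have $\cZ^{II}(t)=(e^{Lt},0,0)$, to which \eqref{e:maxreg} applies. This proves the first bound. For \eqref{e:hf}, use the exponential decay when $\tau\le l-1$ and \eqref{e:maxreg} when $\tau\ge l-1$.
\end{proof}

\subsection{Low-frequency bounds}

\begin{proposition}\label{p:lf}
Under (H3$_m$), for $2\le p\le\infty$ and $t\ge0$,
\begin{align}
\|\cZ^I(t)g\|_{L^p}&\le C(1+t)^{-\gamma_p}\|g\|_{L^1},\label{e:lf1}\\
\|\cZ^I(t)\partial_{x_j}h\|_{L^p}+(1+t)^{-\frac12}\|\cE(t)\partial_{x_j}h\|_{L^p}
&\le C(1+t)^{-\gamma_p-\frac12}\|h\|_{L^1},\label{e:lf2}\\
\|\cZ^I(t)\partial_{x_j}h\|_{L^\infty}+(1+t)^{-\frac12}\|\cE(t)\partial_{x_j}h\|_{L^\infty}
&\le C(1+t)^{-\gamma_2-\frac12}\|h\|_{L^2}.\label{e:lf3}
\end{align}
For $p=2$, the norms on the left of \eqref{e:lf1}--\eqref{e:lf2} may be replaced by that of $H^{s+1}$. If $d(1-\frac1p)>1$, or if $d=m=1$ and $p=\infty$, then also
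\begin{equation}\label{e:lf4}
\|\cE(t)g\|_{L^p}\le C(1+t)^{\frac12-\gamma_p}\|g\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W:=e^{tM}\Theta c_g$, so that $[e^{t\Lambda}c_g]_0=W_0/(i|\xi|)$. Apart from a term containing $\rho'$, the Bloch transform of $\cZ^I(t)g$ is, for $|\xi|\le r_0$,
\[
\rho(t)\Big(\frac{q_0(\xi)-\bu'}{i|\xi|}W_0+\sum_{k\ge1}q_k(\xi)W_k,\quad\frac{(MW)_0}{i|\xi|},\quad\frac{\xi}{|\xi|}W_0\Big).
\]
This expression and its $x_1$-derivatives are $O(|W|)$. By \eqref{e:iso}, its contribution is bounded in $H^{s+1}$ by $C\|W\|_{L^2(\xi)}$ and in $L^\infty$ by $C\|W\|_{L^1(\xi)}$. The same holds for $\cE(t)g$ with $W/|\xi|$ in place of $W$.

Clearly $|\Theta c_g|\le C\|g\|_{L^1}$. By \eqref{e:const}, $\Theta(i\xi_j-\partial_{y_j})\tilde q^*=O(|\xi|)$ uniformly in $y_1$, so integration by parts gives
\[
|\Theta c_g(\xi)|\le C|\xi|\min\big(\|h\|_{L^1},\|\check h(\xi)\|\big),\qquad g=\partial_{x_j}h .
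\]
We insert these bounds and \eqref{e:matrix}, and use, with $\frac1p+\frac1{p'}=1$,
\begin{equation}\label{e:gauss}
\big\||\xi|^ke^{-\theta|\xi|^2t}\big\|_{L^{p'}(|\xi|\le r_0)}\le C(1+t)^{-\frac k2-\frac d{2p'}},\qquad kp'>-d .
\end{equation}
This gives \eqref{e:lf1}--\eqref{e:lf2} for $p=2,\infty$, and \eqref{e:lf3} by the Cauchy--Schwarz inequality. The term containing $\rho'$ is supported in $2\le t\le3$ and has transform $O(|c_g|)$, so it obeys the same bounds. The other values of $p$ follow by interpolation.

For $p'<d$, \eqref{e:lf4} follows from the Hausdorff--Young inequality and \eqref{e:gauss} with $k=-1$. Finally let $d=m=1$, and replace $|\xi|$ by $\xi$ in $\Theta$. Then $M(\xi)/\xi$ is smooth across $\xi=0$, where it equals the diagonalizable matrix $-i\cA(1)$. So $M$ splits smoothly into blocks $-ia\xi I+O(\xi^2)$ with $a$ real. The kernel of $\cE(t)$ is therefore a finite sum of integrals
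\[
\mathrm{p.v.}\int_{|\xi|\le r_0}e^{i\xi(x-y-at)}b(\xi)\frac{d\xi}\xi,\qquad
|b(\xi)|\le Ce^{-\theta\xi^2t},\quad |b(\xi)-b(0)|\le C(|\xi|+t\xi^2),
\]
with constants independent of $t$ and $y$. The region $|\xi|\ge t^{-1/2}$ contributes $O(1)$. On the remaining region we may replace $b(\xi)$ by $b(0)$ at a cost $O(1)$, which leaves a bounded Dirichlet integral.
\end{proof}

\section{Nonlinear stability in dimensions $d\ge2m-1$}\label{stability}

Let $\psi(x,t)$ be smooth, with $|\psi_{x_1}|\le\frac12$. As in \cite{JZ1,JZ2}, we measure the perturbation in shifted coordinates:
\begin{equation}\label{e:v}
v(x,t):=u(x-\psi(x,t)e_1,t)-\bu(x_1).
\end{equation}
It is convenient to work with
\[
J:=1-\psi_{x_1},\qquad w:=Jv,\qquad Z:=(w,\psi_t,\nabla\psi).
\]
Call an expression {\it quadratic} if it has the form $b_0(x_1,Z)+\sum_kb_k(x_1,Z)Z_{x_k}$, where the coefficients are smooth for small $Z$ and periodic in $x_1$, with $b_0=O(|Z|^2)$ and $b_k=O(|Z|)$.

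\begin{lemma}\label{l:pert}
For $Z$ small, $u$ solves \eqref{e:cons} if and only if
\begin{equation}\label{e:pert}
(\partial_t-L)(w+\psi\bu')=\nabla\cdot\cN(Z),
\end{equation}
where $\cN=(\cN^1,\dots,\cN^d)$ is a fixed quadratic expression.
\end{lemma}

\begin{proof}
If $G(x,t)=g(x-\psi e_1,t)$ and $\partial$ is any space or time derivative, the chain rule gives
\[
J\,(\partial g)(x-\psi e_1,t)=J\partial G+(\partial\psi)G_{x_1}=\partial(JG)+(G\,\partial\psi)_{x_1}.
\]
With $U:=\bu+v$ and $F^j:=f^j(U)-\sum_kB^{jk}(U)(U_{x_k}+\psi_{x_k}U_{x_1}/J)$, system \eqref{e:cons} is thus equivalent to
\[
(JU)_t+(\psi_tU)_{x_1}+\sum_j\big((JF^j)_{x_j}+(\psi_{x_j}F^j)_{x_1}\big)=0 .
\]
The first two terms equal $(w+\psi\bu')_t+(\psi_tv)_{x_1}$. Write $F^j=\bar F^j+G^j$. The terms containing $\bar F^j$ add up to $\sum_j\psi_{x_j}(\bar F^j)'$, and by Taylor's formula
\[
G^j=A^jw-\sum_kB^{jk}(w_{x_k}+\psi_{x_k}\bu')+Q^j
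\]
with $Q^j$ quadratic. In view of \eqref{e:Lpsi}, we obtain \eqref{e:pert} with
\[
\cN^j=-Q^j+\psi_{x_1}G^j-\delta_{j1}\Big(\psi_tv+\sum_k\psi_{x_k}G^k\Big).\qedhere
\]
\end{proof}

In the next lemma, the components of $Z$ are regarded as independent functions.

\begin{lemma}\label{l:N}
For $Z,\tilde Z$ uniformly small in $H^s$, and $k=0$ or $k=s$,
\begin{align*}
\|\cN(Z)\|_{H^k}&\le C\|Z\|_{L^\infty}\|Z\|_{H^{k+1}},\\
\|\cN(Z)-\cN(\tilde Z)\|_{L^1}&\le C(\|Z\|_{H^1}+\|\tilde Z\|_{H^1})\|Z-\tilde Z\|_{H^1},\\
\|\cN(Z)-\cN(\tilde Z)\|_{L^2(I_l;H^s)}&\le C([Z]_l+[\tilde Z]_l)[Z-\tilde Z]_l .
\end{align*}
\end{lemma}

\begin{proof}
A derivative of $\cN(Z)$ of order at most $k$ is bounded by a sum of products of at least two factors $|\partial^{\beta_i}Z|$, with $\sum_i|\beta_i|\le k+1$. The Gagliardo--Nirenberg inequality then gives the first bound. The second follows from the Cauchy--Schwarz inequality. The third holds because $H^s$ is an algebra and $\cN$ is affine in $\nabla Z$.
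\end{proof}

\begin{theorem}\label{t:stab}
Assume (H0)--(H1), (D1)--(D3) and (H3$_m$), and let $d\ge2m-1$. If $E_0:=\|u_0-\bu\|_{L^1\cap H^s}$ is sufficiently small, then \eqref{e:cons} has a global solution with data $u_0$. There is a smooth phase $\psi$, vanishing at $t=0$, such that, with $v$ as in \eqref{e:v},
\begin{align}
\|(v,\psi_t,\nabla\psi)(t)\|_{L^p}&\le CE_0(1+t)^{-\frac d2(1-\frac1p)+\frac{m-1}2},\label{e:main1}\\
\|(v,\psi_t,\nabla\psi)(t)\|_{H^s}&\le CE_0(1+t)^{-\frac d4+\frac{m-1}2}\label{e:main2}
\end{align}
for all $t\ge0$ and $2\le p\le\infty$. If in addition $p=\infty$ or $d(1-\frac1p)>1$, then
\begin{equation}\label{e:main3}
\|u(t)-\bu\|_{L^p}+\|\psi(t)\|_{L^p}\le C_pE_0(1+t)^{-\frac d2(1-\frac1p)+\frac m2}.
\end{equation}
In particular, $\bu$ is stable from $L^1\cap H^s$ to $L^\infty$, and asymptotically stable if $d\ge2$.
\end{theorem}

\begin{proof}
Let $v_0:=u_0-\bu$. The condition on $d$ says exactly that $\gamma_2\ge\frac14$. We solve
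\begin{equation}\label{e:fix}
Z(t)=(\cZ^I+\cZ^{II})(t)v_0+\int_0^t(\cZ^I+\cZ^{II})(t-\tau)\nabla\cdot\cN(Z(\tau))\,d\tau
\end{equation}
in the set $\mathcal B_R$ of $Z\in C([0,\infty);H^s)$ such that, for all $l$ and $t$,
\[
[Z]_l\le R(1+l)^{-\gamma_2},\qquad\|Z(t)\|_{L^\infty}\le R(1+t)^{-\gamma_\infty}.
\]
This set is complete for the metric $\sup_l(1+l)^{\gamma_2}[Z-\tilde Z]_l$. By Propositions \ref{p:hf} and \ref{p:lf}, the first term of \eqref{e:fix} lies in $\mathcal B_{C_0E_0}$ for some $C_0$. For $Z\in\mathcal B_R$ with $R$ small, Lemma \ref{l:N} gives
\begin{gather*}
\|\cN(\tau)\|_{L^1}\le CR^2(1+\tau)^{-2\gamma_2},\qquad
\|\cN(\tau)\|_{L^2}\le CR^2(1+\tau)^{-\gamma_2-\gamma_\infty},\\
\|\cN\|_{L^2(I_l;H^s)}\le CR^2(1+l)^{-\gamma_2-\gamma_\infty}.
\end{gather*}
Denote the two parts of the integral in \eqref{e:fix} by $D^I$ and $D^{II}$. By \eqref{e:hf},
\begin{equation}\label{e:DII}
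[D^{II}]_l\le CR^2(1+l)^{-\gamma_2-\gamma_\infty},
\end{equation}
which also controls $D^{II}$ in $L^\infty$.

{\bf Estimate in $H^{s+1}$.} By \eqref{e:lf2},
\begin{equation}\label{e:DI2}
\|D^I(t)\|_{H^{s+1}}\le CR^2\int_0^t(1+t-\tau)^{-\gamma_2-\frac12}(1+\tau)^{-2\gamma_2}\,d\tau .
\end{equation}
Since $\gamma_2\ge\frac14$, we have
\begin{equation}\label{e:ints}
\int_0^t(1+\tau)^{-2\gamma_2}d\tau\le C(1+t)^{\frac12},\qquad
\int_0^t(1+\tau)^{-\gamma_2-\frac12}d\tau\le C(1+t)^{\gamma_2}.
\end{equation}
Splitting \eqref{e:DI2} at $\tau=t/2$, we obtain the bound $CR^2(1+t)^{-\gamma_2}$.

{\bf Estimate in $L^\infty$.} By \eqref{e:lf2} for $\tau\le t/2$ and \eqref{e:lf3} for $\tau\ge t/2$,
\begin{equation}\label{e:DIinf}
\begin{aligned}
\|D^I(t)\|_{L^\infty}\le{}&CR^2\int_0^{t/2}(1+t-\tau)^{-\gamma_\infty-\frac12}(1+\tau)^{-2\gamma_2}\,d\tau\\
&+CR^2\int_{t/2}^t(1+t-\tau)^{-\gamma_2-\frac12}(1+\tau)^{-\gamma_2-\gamma_\infty}\,d\tau .
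\end{aligned}
\end{equation}
By \eqref{e:ints} this is at most $CR^2(1+t)^{-\gamma_\infty}$.

{\bf Conclusion.} For $R=2C_0E_0$ small, the right side of \eqref{e:fix} thus maps $\mathcal B_R$ into itself. The difference bounds of Lemma \ref{l:N}, inserted in \eqref{e:hf} and \eqref{e:DI2}, show that it has Lipschitz constant $CR<1$. Let $Z$ be the fixed point and $w$ its first component, and define
\begin{equation}\label{e:psi}
\psi(t):=\cE(t)v_0+\int_0^t\cE(t-\tau)\nabla\cdot\cN(Z(\tau))\,d\tau .
\end{equation}
The operator $\cE(t)$ is smooth in $t$, has bounded frequency support, and vanishes for $t\le2$. Hence $\psi$ is smooth in $t$ with values in every $H^k$, $\psi(0)=0$, and $Z=(w,\psi_t,\nabla\psi)$. Adding $\bu'$ times \eqref{e:psi} to the first component of \eqref{e:fix} gives the Duhamel formula for \eqref{e:pert} with data $v_0$. Since $\psi_{x_1}$ is small, $x\mapsto x-\psi e_1$ is a diffeomorphism. By Lemma \ref{l:pert}, relation \eqref{e:v} with $v=w/J$ defines a global solution $u$, and \eqref{e:main1}--\eqref{e:main2} follow by interpolation.

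By \eqref{e:lf2}--\eqref{e:lf3}, the integral in \eqref{e:psi} is bounded in $L^2$ and $L^\infty$ by $(1+t)^{1/2}$ times the right sides of \eqref{e:DI2} and \eqref{e:DIinf}. The first term of \eqref{e:psi} is bounded by \eqref{e:lf4}; note that $d=1$ forces $m=1$. As $\|u-\bu\|_{L^p}\le C(\|v\|_{L^p}+\|\psi\|_{L^p})$, this proves \eqref{e:main3}.
\end{proof}

\begin{remark}
For $m=1$ these are the rates obtained under (H3) in \cite{JZ2}. Suppose that $0$ is a semisimple eigenvalue of $L_0$ and that all speeds have multiplicity at most $m$. Then $\Lambda(0)=0$, and the proof of Proposition \ref{p:matrix} applies to $\Lambda$ itself, so that $\|\cE(t)g\|_{L^p}\le C(1+t)^{-\gamma_p}\|g\|_{L^1}$. If $d\ge2m+1$, then $\gamma_2>\frac12$, and the integral in \eqref{e:psi} decays at this rate too. Thus $\|u-\bu\|_{L^p}\le CE_0(1+t)^{-\gamma_p}$, which for $m=1$ is the $L^p$ estimate of \cite{OZ2}.
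\end{remark}

\section{Asymptotic behavior in dimensions $d\ge2m$}\label{behavior}

Let $\mathcal M:=\int(u_0-\bu)\,dx\in\R^n$. Define $Z^\dagger(t)$ by the formula for $\cZ^I(t)g$, with $c_g(\xi)$ replaced by the constant vector $(0,\mathcal M)$. This is the linear convection--diffusion wave with Fourier amplitudes $e^{tM(\xi)}(0,\mathcal M)$. It depends on the perturbation only through its mass.

\begin{theorem}\label{t:behavior}
In the setting of Theorem \ref{t:stab}, let $d\ge2m$ and $E_1:=E_0+\||x|(u_0-\bu)\|_{L^1}<\infty$. Then, for $2\le p\le\infty$,
\[
\|(v,\psi_t,\nabla\psi)(t)-Z^\dagger(t)\|_{L^p}\le CE_1(1+t)^{-\gamma_p-\frac12}\log(2+t).
\]
The logarithm may be omitted if $d>2m$.
\end{theorem}

\begin{proof}
By \eqref{e:const}, $|\Theta(c_{v_0}-(0,\mathcal M))|\le CE_1|\xi|$. The proof of \eqref{e:lf2} therefore bounds $\cZ^I(t)v_0-Z^\dagger(t)$ as required. Now $\gamma_2\ge\frac12$, so both integrals in \eqref{e:ints} are $O(\log(2+t))$, and are bounded if $d>2m$. Hence \eqref{e:DII}, \eqref{e:DI2} and \eqref{e:DIinf} give the stated bound for $D^I+D^{II}$. Finally, $\cZ^{II}(t)v_0$ decays exponentially, and $v-w=\psi_{x_1}v$ is $O(E_0^2(1+t)^{-\gamma_p-\gamma_\infty})$ in $L^p$.
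\end{proof}

\section{Blow-up in dimensions $d\le2m-2$}\label{blowup}

Our examples are direct sums of two systems. The first carries a periodic wave whose speeds are at most double and never vanish. The second has a constant state with an $m$-fold speed zero, and produces the blow-up. To keep the speeds apart in all directions, we use a standard construction from Clifford algebra; compare \cite{FRS}.

\begin{lemma}\label{l:cliff}
Let $N=2^d$ and $0<c_1<\dots<c_N$. There are real symmetric matrices $\sH(\xi)=\sum_j\xi_j\sH_j$ of each of the following types:

(i) of size $2N$, with eigenvalues $\pm c_l|\xi|$, $1\le l\le N$;

(ii) of size $2N-1$, with eigenvalues $0$ and $\pm c_l|\xi|$, $1\le l<N$, and with
\[
\sH(\xi)(\xi_1,\dots,\xi_d,0,\dots,0)^T=0.
\]
\end{lemma}

\begin{proof}
Identify $\R^N$ with the exterior algebra of $\R^d$, listing $e_1,\dots,e_d$ first. Let $\Gamma(\xi)$ be the sum of exterior and interior multiplication by $\xi$. Then $\Gamma$ is symmetric, $\Gamma(\xi)^2=|\xi|^2I$, and $\Gamma(\xi)\mathbf 1=\xi$, where $\mathbf 1$ is the unit of the algebra. Set
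\[
\sH(\xi)=\begin{pmatrix}0&\Gamma(\xi)D^T\\ D\Gamma(\xi)&0\end{pmatrix},
\]
where $D$ has singular values $c_l$. In case (i) take $D$ square. In case (ii) take it of size $(N-1)\times N$, with $D\mathbf 1=0$.
\end{proof}

\subsection{A periodic wave with nonvanishing speeds}

We start from the following equation for $U\in\C\cong\R^2$, which has the solution $U=e^{ix_1}$:
\begin{equation}\label{e:base}
U_t=\mathcal G(U):=(1-2i)\Big(U_{x_1}-iU-\frac{1-i}2(|U|^2-1)U\Big)_{x_1}+\Delta_{\tilde x}U .
\end{equation}
Setting $U=e^{ix_1}(1+a+ib)$ and linearizing, we obtain a constant-coefficient system for $(a,b)$. At frequency $k=(k_1,\tilde k)$ its symbol is $\Pi(k_1)-|\tilde k|^2I$, where
\[
\Pi(k_1)=\begin{pmatrix}ik_1&-1\\1&ik_1\end{pmatrix}
\begin{pmatrix}1&2\\-2&1\end{pmatrix}
\begin{pmatrix}ik_1-1&0\\1&ik_1\end{pmatrix}.
\]

\begin{lemma}\label{l:base}
The eigenvalues of $\Pi(k_1)$ have negative real part, except for a simple zero eigenvalue at each of $k_1=0,\pm1$. At $k_1=\xi_1$ the small eigenvalue is $\frac53i\xi_1+O(\xi_1^2)$, and at $k_1=\pm1+\xi_1$ it is $-2i\xi_1+O(\xi_1^2)$. In each case its real part is at most $-\theta\xi_1^2$ for small $\xi_1$.
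\end{lemma}

\begin{proof}
The trace and determinant are $\tau=-(2k_1^2+3)+5ik_1$ and $\delta=5(k_1^2-1)(k_1^2+ik_1)$. Thus $\Rp\lambda_1+\Rp\lambda_2\le-3$, while
\begin{align*}
\Rp\lambda_1\,\Rp\lambda_2\,|\lambda_1+\bar\lambda_2|^2
&=(\Rp\tau)^2\Rp\delta+\Rp\tau\,\Ip\tau\,\Ip\delta-(\Ip\delta)^2\\
&=5k_1^2(k_1^2-1)^2(4k_1^2+1).
\end{align*}
This gives the assertions on real parts. The expansions follow from $\lambda=\delta/\tau+O(\delta^2)$.
\end{proof}

\begin{proposition}\label{p:wave}
For every $d\ge1$ there is a system \eqref{e:cons} with polynomial coefficients, satisfying (H0)--(H1), that has a periodic wave satisfying (D1)--(D3) whose speeds $a_j(\omega)$ are nonzero and at most double for every $\omega\in S^{d-1}$.
\end{proposition}

\begin{proof}
Take $\sH$ of type (i) with $c_1=2$. After an orthogonal change of basis, $\sH_1=\diag(h_1,\dots,h_{2N})$ with $h_1=2$. Differentiating the simple eigenvalue $2|\xi|$ at $\xi=e_1$ shows that $(\sH_j)_{11}=0$ for $j\ge2$. For $Y\in\C^{2N}$, $\chi\in\R$ and a small constant $\kappa>0$, consider
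\begin{align*}
\partial_tY_1+\kappa\sum_{j\ge2}(\sH_jY_{x_j})_1&=\mathcal G(Y_1)+\kappa(\chi Y_1)_{x_1},\\
\partial_tY_l+h_l\partial_{x_1}Y_l+\kappa\sum_{j\ge2}(\sH_jY_{x_j})_l&=\Delta Y_l,\qquad 2\le l\le2N,\\
\partial_t\chi+\tfrac53\chi_{x_1}&=\Delta\chi+\kappa\sum_{j\ge2}\big(\Ip(Y_1^*\partial_{x_j}Y_1)\big)_{x_j}.
\end{align*}
This is a real system \eqref{e:cons} with $n=4N+1$. Its viscosity symbol is block triangular with eigenvalues $1$ and $1\pm2i\nu_1^2$, so (H1) holds. The wave is $Y=e^{ix_1}e_1$, $\chi=0$.

Set $Y=e^{ix_1}(e_1+y)$, with $y_1=a+ib$. In the unknowns $(y,y^*,\chi)$ the linearized system has constant coefficients. If $\cP_\kappa(k)$ is its symbol, then $L_\xi$ is similar to the direct sum of the matrices $\cP_\kappa(\xi+le_1)$, $l\in\Z$. The symbol $\cP_0$ is block diagonal, with blocks
\[
\Pi(k_1)-|\tilde k|^2I,\qquad -ih_l(k_1\pm1)-|k\pm e_1|^2\quad(l\ge2),\qquad -\tfrac53ik_1-|k|^2 .
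\]
Its spectrum has negative real part except at $k_*=0$ and $k_*=\pm e_1$. There, $0$ is a semisimple eigenvalue of multiplicity $2$ and $2N$, respectively.

The coupling consists of $-i\kappa\sH(0,\tilde k)$ acting on $y$ and on $y^*$, of $\kappa\chi\,(ik_1,1)^T$ in the equations for $(a,b)$, and of $-\kappa|\tilde k|^2b$ in the equation for $\chi$. For $\tilde k\ne0$, the substitution $\chi=|\tilde k|\chi'$ therefore turns $\cP_\kappa$ into
\[
\cP_0(k)+\kappa|\tilde k|E(k_1,\vartheta),\qquad\vartheta:=\tilde k/|\tilde k|,
\]
with $E$ affine in $(k_1,\vartheta)$. For $\tilde k=0$, $\cP_\kappa$ is block triangular and has the eigenvalues of $\cP_0$.

We compute the compression $E_*$ of $E$ to the kernel of $\cP_0(k_*)$. At $k_*=-e_1$, the left null vectors are the coordinates $y_1,\dots,y_{2N}$, and $\chi'=0$ on the kernel. Hence $E_*=-i\sH(0,\vartheta)$. The same holds at $k_*=e_1$, with $y^*$ in place of $y$. At $k_*=0$, the matrix $\Pi(0)$ has right and left null vectors $(0,1)^T$ and $(\frac13,1)$, and we find $E_*=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In every case $E_*$ is skew-Hermitian.

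Treat $\kappa|\tilde k|$ as an independent small parameter and reduce smoothly to the total eigenspace. The small eigenvalues of $\cP_\kappa(k_*+\xi)$ are then those of a matrix
\begin{equation}\label{e:reduced}
\diag(\lambda_l^0(\xi))+\kappa|\tilde\xi|E_*+O(\kappa|\xi|^2),
\end{equation}
for $\xi$ in a neighborhood of $0$ independent of $\kappa$. Here $\lambda^0_l$ are the small eigenvalues of the blocks of $\cP_0$, and $\Rp\lambda_l^0\le-\theta|\xi|^2$ by Lemma \ref{l:base}. For small $\kappa$, the Hermitian part of \eqref{e:reduced} is at most $-\frac\theta2|\xi|^2$. All other eigenvalues stay in the open left half-plane, by continuity for bounded $k$ and by parabolicity for large $k$. This proves (D1)--(D2), and (D3) holds because $2+2N+2N=n+1$.

From the first-order part of \eqref{e:reduced}, the speeds are
\[
\pm c_l\big(\omega_1^2+\kappa^2|\tilde\omega|^2\big)^{1/2}\ \text{(each twice)},\qquad
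\pm\big(\tfrac{25}9\omega_1^2+\kappa^2|\tilde\omega|^2\big)^{1/2}\ \text{(each once)}.
\]
Since $c_l\ge2$, these values are distinct and nonzero.
\end{proof}

\subsection{A Jordan chain preserving Fourier positivity}

Let $m\ge2$, $\Box:=\partial_t-\Delta$ and $\varsigma:=(-1)^{\lfloor m/2\rfloor}$. Define $g$ by
\begin{equation}\label{e:g}
\hat g(\xi)=\sum_{j\ge0}2^{j/2}e^{-4^j|\xi|^2}.
\end{equation}
The gradient of the $j$th term of $g$ is $O(2^{-j/2})$ in each space $W^{k,1}$. Hence $\nabla g\in L^1\cap H^k$ for all $k$.

{\bf Case $m$ even.} For $z\in\R^m$, consider
\begin{equation}\label{e:even}
\Box z_1=\varsigma\,\partial_{x_1}(z_m^2),\qquad\Box z_{j+1}=\partial_{x_1}z_j\quad(1\le j<m).
\end{equation}
Take $z_1(0)=\eps\varsigma\,\partial_{x_1}g$ and all other data zero, and put $\phi:=z_m$.

{\bf Case $m$ odd, $d\ge2$.} Let $\sH',\sH''$ be of type (ii). The unknowns are $\bp,\bq\in\R^{2N-1}$ and $z_2,\dots,z_{m-1}\in\R$. With $\bq^\perp:=(-\bq_2,\bq_1,0,\dots,0)$, consider
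\begin{equation}\label{e:odd}
\begin{gathered}
\Box\bp+\sH'(\nabla)\bp=\varsigma\sum_{j=1}^2\partial_{x_j}(\bq^\perp_j\bq^\perp),\qquad
\Box z_2=\sum_{j=1}^d\partial_{x_j}\bp_j,\\
\Box z_{j+1}=\partial_{x_1}z_j\quad(2\le j\le m-2),\qquad
\Box\bq+\sH''(\nabla)\bq=(\nabla z_{m-1},0).
\end{gathered}
\end{equation}
Take $\bp(0)=\eps\varsigma(\nabla g,0)$ and all other data zero. Define $\phi$ by $\Box\phi=z_{m-1}$, $\phi(0)=0$. Since $\sH''(\nabla)$ annihilates $(\nabla\phi,0)$, uniqueness for the linear equation for $\bq$ gives $\bq=(\nabla\phi,0)$. Since $\sH'$ is symmetric, $z_1:=\sum_{j\le d}\partial_{x_j}\bp_j$ satisfies
\[
\Box z_1=\varsigma\sum_{j,k=1}^2\partial_{x_j}\partial_{x_k}(\bq_j^\perp\bq_k^\perp),\qquad z_1(0)=\eps\varsigma\Delta g .
\]
The double sum is the classical divergence form of $-2(\phi_{x_1x_1}\phi_{x_2x_2}-\phi_{x_1x_2}^2)$. As a bilinear expression in $\phi$, it has symbol $-(\eta\wedge\zeta)^2$, where $\eta\wedge\zeta:=\eta_1\zeta_2-\eta_2\zeta_1$.

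\medskip
Both \eqref{e:even} and \eqref{e:odd} are systems \eqref{e:cons} with identity viscosity and fluxes of degree two. Let $\alpha=0$ for even $m$ and $\alpha=1$ for odd $m$. Solving along the chain from $z_1$ to $\phi$, we find in both cases
\begin{equation}\label{e:fourier}
\begin{aligned}
\hat\phi(t,\xi)={}&\eps G(t,\xi)K_0(\xi)\hat g(\xi)\\
&+\frac1{(2\pi)^d}\int_0^tG(t-\tau,\xi)\int K(\eta,\xi-\eta)\hat\phi(\tau,\eta)\hat\phi(\tau,\xi-\eta)\,d\eta\,d\tau,
\end{aligned}
\end{equation}
where
\[
G(t,\xi)=\frac{t^{m-1}e^{-t|\xi|^2}}{(m-1)!},\qquad
K_0(\xi)=\xi_1^{m-3\alpha}|\xi|^{2\alpha},\qquad
K(\eta,\zeta)=(\eta_1+\zeta_1)^{m-3\alpha}(\eta\wedge\zeta)^{2\alpha}.
\]
Factors with exponent zero are omitted. Because $m-3\alpha$ is even, these three functions are nonnegative.

\begin{proposition}\label{p:chain}
If $d\le2m-2$, then for every $\eps>0$ the above solution of \eqref{e:even} or \eqref{e:odd} becomes unbounded in $L^\infty$ in finite time.
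\end{proposition}

\begin{proof}
The systems are semilinear, so an $H^s$ solution continues as long as it stays bounded. Suppose that the solution is global. Then $|\xi|^\alpha\hat\phi$ is bounded in $L^1\cap L^2$ on bounded time intervals.

{\bf Positivity.} Let $\mathrm d(a)$ be the distance from $a\in\C$ to $[0,\infty)$. This function is sublinear, and $\mathrm d(ab)\le|a|\mathrm d(b)+|b|\mathrm d(a)$. For $\xi=\eta+\zeta$ we have $(\eta\wedge\zeta)^2=|\xi\wedge\eta|\,|\xi\wedge\zeta|$, so
\[
K(\eta,\zeta)\le|\xi|^{m-\alpha}|\eta|^\alpha|\zeta|^\alpha .
\]
Also $|\xi|^mG(t,\xi)\le Ct^{m/2-1}$. By \eqref{e:fourier} and Young's inequality, $y(t):=\||\xi|^\alpha\mathrm d(\hat\phi(t))\|_{L^2}$ satisfies $y(t)\le C_T\int_0^ty\,d\tau$ on each interval $[0,T]$. Hence $y=0$, that is, $\hat\phi\ge0$.

{\bf Rescaling.} Let $\lambda$ be a negative integer power of $2$, and set
\[
\Phi(t,\xi):=\lambda^{d+\alpha-m}\hat\phi(\lambda^{-2}t,\lambda\xi).
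\]
The kernels $K$ and $K_0$ are homogeneous of degrees $m+\alpha$ and $m-\alpha$. So $\Phi$ solves \eqref{e:fourier} with $\hat g(\xi)$ replaced by
\[
\lambda^{d-2m+2}\hat g(\lambda\xi)\ge\lambda^{-1/2}e^{-|\xi|^2}.
\]
Here we have used \eqref{e:g} and $d\le2m-2$.

{\bf Cascade.} Let $B_j$ be the ball with center $2^je_1$ and radius $(2^j+1)/4$, and let $t_j:=2-4^{-j}$. We show by induction that $\Phi\ge\beta_j$ on $[t_j,2]\times B_j$, where
\begin{equation}\label{e:beta}
\beta_0=c\,\eps\lambda^{-1/2},\qquad\beta_{j+1}=c\,4^{-jm}\beta_j^2,
\end{equation}
and $c$ depends only on $d$ and $m$. The case $j=0$ follows from the linear term.

Let $t\in[t_{j+1},2]$ and $\xi\in B_{j+1}$, so that $\xi_1\ge1$ and $|\xi|\le2^{j+2}$. In the nonlinear term, keep only $0\le t-\tau\le4^{-j-1}$ and $\eta=\frac\xi2+\eta'$ with $|\eta'|\le\frac18$. Then $\tau\ge t_j$, and both $\eta$ and $\xi-\eta$ lie in $B_j$. The integral of $G$ over these $\tau$ is at least a constant times $4^{-jm}$. The integral of $K=\xi_1^{m-3\alpha}(\eta'\wedge\xi)^{2\alpha}$ over these $\eta'$ is bounded below by a positive constant. This completes the induction.

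By \eqref{e:beta}, the numbers $b_j:=c\,4^{-(j+1)m}\beta_j$ satisfy $b_{j+1}=b_j^2$. Choose $\lambda$ so small that $b_0\ge2$. Then $\beta_j\to\infty$, which contradicts $|\xi|^\alpha\Phi(2,\cdot)\in L^2$.
\end{proof}

\subsection{Optimality of the dimension and of the rates}

\begin{theorem}\label{t:blowup}
Let $m\ge2$ and $1\le d\le2m-2$. There are a system \eqref{e:cons} with polynomial coefficients satisfying (H0)--(H1), a periodic wave $\bu$ satisfying (D1)--(D3) whose characteristic speeds all have multiplicity at most $m$, and a function $v_0\in L^1\cap\bigcap_kH^k$, with the following property. For every $\eps>0$, the solution with data $\bu+\eps v_0$ becomes unbounded in $L^\infty$ in finite time.
\end{theorem}

\begin{proof}
If $d=1$, it suffices to treat $m=2$. Take the direct sum of the system of Proposition \ref{p:wave} with \eqref{e:even} or \eqref{e:odd}, according to the parity of $m$. In the odd case, choose the constants $c_l$ of $\sH'$ and $\sH''$ all distinct, and larger than every speed of the first summand. Let $\bu$ be the wave of Proposition \ref{p:wave}, extended by zero.

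The linearized flux of the second summand at zero is block triangular. Its eigenvalues $a(k)$ are $0$, with multiplicity $m$, and in the odd case also the simple eigenvalues $\pm c_l|k|$ of $\sH'$ and $\sH''$. It contributes to $L_\xi$ the eigenvalues $-ia(k)-|k|^2$, $k\in\xi+\Z e_1$. Hence (D1)--(D3) hold for the sum. The speeds of the two summands never meet, so all multiplicities are at most $m$. Perturb only the second summand, and apply Proposition \ref{p:chain}.
\end{proof}

\begin{remark}
The rates \eqref{e:main1}--\eqref{e:main2} cannot be improved for any $m$ and $d\ge2m-1$. Take for the second summand the chain \eqref{e:even} without its quadratic term, now with any $m\ge1$. Then (H3$_m$) holds: the double speeds in Proposition \ref{p:wave} are tame, being formed from one simple speed of each of the decoupled sectors $k_*=\pm e_1$. For Gaussian $z_1(0)$, the component $z_m=\frac{t^{m-1}}{(m-1)!}\partial_{x_1}^{m-1}e^{t\Delta}z_1(0)$ has $L^p$ norm of exact order $t^{-\gamma_p}$. A phase shift with small gradient does not change this order.
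\end{remark}

\begin{remark}\label{r:small}
If multiplicities are not prescribed, the direct sum of \eqref{e:base} and \eqref{e:even} is a smaller example, with $n=m+2$ and $m$ even. By Lemma \ref{l:base} and Remark \ref{r:H2}, it satisfies every hypothesis of \cite{OZ2} except (H3), and its zero eigenvalue is semisimple. Small perturbations blow up when $d\le2n-6$; in three dimensions, six equations suffice.
\end{remark}

\section{Discussion and open problems}\label{discussion}

Theorems \ref{t:stab} and \ref{t:blowup} exhibit a critical dimension of the kind found by Fujita \cite{F} for the semilinear heat equation. Its value has a simple heuristic explanation. A perturbation of size $\delta$ can move an $m$-fold characteristic off the real axis by $\delta^{1/m}$. The resulting growth rate $\delta^{1/m}|\xi|-|\xi|^2$ has a maximum of order $\delta^{2/m}$. At time $t$ the linear theory gives $\delta\sim E_0t^{-\gamma_\infty}$, and $t\delta^{2/m}$ stays small exactly when $d\ge2m-1$.

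The threshold is sharp for the class of all waves with given $d$ and $m$. It does not decide the stability of an individual wave with $d\le2m-2$, which may be helped by cancellation in the quadratic terms or by dispersion. In our examples the Jordan chain is decoupled from the phase. It would be interesting to know what happens in physical models at the boundary of modulational stability, where two characteristics merge and become complex. For a double characteristic, Theorem \ref{t:stab} settles the question in dimensions $d\ge3$, provided that (D1)--(D3) persist.

One may also ask for the threshold in terms of the number of equations alone. Let $d_*(n)$ be the least dimension from which on (D1)--(D3) imply nonlinear stability for all $n\times n$ systems. Theorem \ref{t:stab} and Remark \ref{r:small} give
\[
2n-5\le d_*(n)\le2n+1\qquad\text{for even }n\ge4 .
\]
We have not determined the exact value. To attain the upper bound, one would need a wave for which the phase and all $n$ conserved quantities share a single degenerate characteristic.

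\end{document}
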